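\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[vlined,algoruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\nbr}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\ob}{\mathbf{o}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Gb}{\mathbf{G}}

\title{The Optimal Streaming Approximation Ratio\\ for Minimum Enclosing Balls is $2/\sqrt{e}$}
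\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the streaming Minimum Enclosing Ball (MEB) problem, points of $\RR^d$
  arrive one at a time, and an algorithm with memory polynomial in $d$ must
  report a small ball containing all of them. The best possible approximation
  ratio was known to lie between $(1+\sqrt2)/2\approx1.207$ and $1.22$. We show
  that it equals $2/\sqrt e=1.21306\ldots$, which improves both bounds. A
  deterministic one-pass algorithm attains $2/\sqrt e+\epsilon$ with
  $O(d/\epsilon^2)$ words. Any randomized one-pass algorithm that attains
  $2/\sqrt e-\epsilon$ on $n$ points needs
  $\Omega(\epsilon^{3/2}\min\{n,e^{\epsilon^2d/8}\})$ bits, even if it only
  estimates the radius. The same constant is the threshold for Euclidean
  $k$-center for every fixed $k$, with or without outliers. Both bounds come
  from the primal-dual formulation of the MEB problem with which
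  \citet{SVZ09} accelerated its offline solution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S=\{\xb_1,\ldots,\xb_n\}\subset\RR^d$, and let $R(S)$ be the least radius
of a ball that contains $S$. That ball is the minimum enclosing ball (MEB) of
$S$. It is the simplest case of $k$-center clustering, and it underlies several
methods for training support vector machines. In these applications $d$ is
large and $S$ may be too big to store. One would like to read $S$ once, keep a
summary of size polynomial in $d$, and return an enclosing ball of radius at
most $\alpha R(S)$. We determine how small $\alpha$ can be.

Any $\alpha>1$ is achievable with space exponential in $d$ \citep{AHV04}. With
polynomial space, \citet{ZC06} obtained $\alpha=3/2$ by storing a single ball.
\citet{AS10} introduced the \emph{blurred ball cover}, a sequence of balls of
increasing radii whose union contains the stream. It gives
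$\alpha=(1+\sqrt3)/2+\epsilon$ in space $O(d\epsilon^{-3}\log(1/\epsilon))$.
They also proved that no constant below $(1+\sqrt2)/2\approx1.2071$ is possible
in polynomial space. \citet{CP14} sharpened the analysis of the same algorithm
to $1.22$, and \citet{HMV25} reduced the space to
$O(d\epsilon^{-2}\log(1/\epsilon))$. To our knowledge, the gap between $1.2071$
and $1.22$ has remained open.

We show that neither end is the answer. The threshold is
\[
  \rho:=2/\sqrt e=1.21306\ldots
\]
A ratio of $\rho+\epsilon$ is achieved deterministically with $O(d/\epsilon^2)$
words (Theorem~\ref{thm:upper}). A ratio of $\rho-\epsilon$ requires space
exponential in $d$ or linear in $n$, even with randomization
(Theorem~\ref{thm:lower}).

Our starting point is the work of \citet{SVZ09} on the offline problem. In
place of geometric arguments about coresets, they write the MEB as a strongly
convex saddle point problem. They then certify a center by comparing it with a
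dual value, using the excessive gap technique of \citet{Nesterov05}. Their aim
is speed, but the same formulation turns out to describe exactly what a stream
can remember. A dual vector, however many points it involves, is summarized by
$d+1$ numbers, and our algorithm stores only such summaries. Choosing the final
center is another problem of the same form, with negative offsets. Bounding its
dual value for all dual vectors gives the upper bound, and one well chosen dual
vector gives the hard instance.

Several ingredients come from earlier work. Our update rule is a dual form of
the blurred ball cover, and the inequality between successive centers in
Lemma~\ref{lem:inv}(c) is of the kind used by \citet{AS10} and \citet{CP14}.
What is new in the upper bound is the exact worst case of these inequalities.
We find it by the comparison argument behind the theorem of
\citet{Kirszbraun34}. Hiding a point among many nearly orthogonal ones is the
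idea of the lower bound of \citet{AS10}. They hide one point. We must hide
several, in directions that are strongly correlated with one another.

We apply our results to Euclidean $k$-center with outliers in high dimensions.
The best streaming ratios we know of are $1.73$ for one center with outliers
(\citealp{ZM09}, combined with \citealp{CP14}), and $1.8+\epsilon$ for fixed
$k\ge2$ \citep{KA15} and for two centers with outliers \citep{HZ17}. In all
these cases we obtain the optimal ratio $\rho+\epsilon$, at the price of a
larger dependence of the space on the other parameters.

Section~\ref{sec:prelim} sets up the model and the duality that we use.
Section~\ref{sec:upper} gives the algorithm and Section~\ref{sec:lower} the
lower bound. Section~\ref{sec:app} treats clustering, and
Section~\ref{sec:concl} lists open questions. Two technical proofs are deferred
to Appendices~\ref{app:solver} and~\ref{app:inv}.

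\section{Definitions and Preliminaries}
\label{sec:prelim}

Vectors are written in bold. The Euclidean norm is $\nbr{\cdot}$, the closed
ball with center $\cb$ and radius $r$ is $B(\cb,r)$, and
$\Delta_m=\{\ub\in\RR^m:\ub\ge0,\ \sum_iu_i=1\}$.

\begin{definition}
  A \emph{one-pass algorithm} reads the points of $S$ in an arbitrary given
  order and carries only a state from one point to the next. Its \emph{space}
  is the size of this state. It has \emph{ratio} $\alpha$ if it outputs a ball
  that contains $S$ and has radius at most $\alpha R(S)$.
\end{definition}

As in earlier work, upper bounds count real words and lower bounds count bits.
Section~\ref{sec:bits} shows that this difference does not affect the threshold.

\subsection{The Primal-Dual Framework}
\label{sec:framework}

A \emph{weighted point} is a pair $(\ab,\sigma)\in\RR^d\times\RR$. It stands for
the quadratic $\cb\mapsto\nbr{\cb-\ab}^2+\sigma$, and we call $\sigma$ its
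offset. For weighted points $(\ab_1,\sigma_1),\ldots,(\ab_m,\sigma_m)$ and
$\ub\in\Delta_m$, put $\cb(\ub)=\sum_iu_i\ab_i$ and
\begin{align}
  \label{eq:JD}
  J(\cb)=\max_i\left\{\nbr{\cb-\ab_i}^2+\sigma_i\right\},\qquad
  D(\ub)=\sum_iu_i\sigma_i+\frac12\sum_{i,j}u_iu_j\nbr{\ab_i-\ab_j}^2 .
\end{align}
When all offsets are zero, these are the primal and dual objectives of
\citet{SVZ09}. Expanding the squares gives, in any Hilbert space,
\begin{align}
  \label{eq:identity}
  \boxed{\ \sum_iu_i\left(\nbr{\cb-\ab_i}^2+\sigma_i\right)
  =\nbr{\cb-\cb(\ub)}^2+D(\ub).\ }
\end{align}
Thus a convex combination of weighted points is the single weighted point
$(\cb(\ub),D(\ub))$. Moreover
\begin{align}
  \label{eq:weak}
  J(\cb)-D(\ub)\ge\nbr{\cb-\cb(\ub)}^2\ge0
  \qquad\text{for all }\cb\in\RR^d,\ \ub\in\Delta_m .
\end{align}
The excessive gap method closes this duality gap at a quadratic rate. We use it
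with the entropy as prox-function and with arbitrary offsets.

\begin{lemma}[Duality gap]
  \label{lem:solver}
  Let $Q>0$ satisfy $\nbr{\ab_i-\ab_j}\le Q$ for all $i,j$. In $l$ iterations,
  each taking $O(md)$ time, one can compute $\cb\in\RR^d$ and $\ub\in\Delta_m$
  with $J(\cb)-D(\ub)\le3Q^2\ln m/l^2$.
\end{lemma}
\begin{proof}
  Deferred to Appendix~\ref{app:solver}.
\end{proof}

The rate in this lemma affects only our running time. The approximation ratio
rests on \eqref{eq:identity}.

\section{Streaming Minimum Enclosing Ball}
\label{sec:upper}

We keep a short list of weighted points $(\cb_i,s_i)$, each a convex combination
of the weighted points $(\xb,0)$ with $\xb\in S$. Each entry has two uses. The
number $s_i$ is a dual value, so it is at most $R(S)^2$. The ball around $\cb_i$
of radius slightly above $\sqrt{s_i}$ holds the points that are discarded while
this entry is the newest.

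\subsection{Formulation as an Optimization Problem}
\label{sec:center}

Suppose that each new entry were the exact solution of \eqref{eq:JD} for the old
entries together with a new point. Then $\nbr{\cb_j-\cb_i}^2\le s_j-s_i$ for
$i<j$. At the end we need a center $\zb$ for which
$\nbr{\zb-\cb_i}+\sqrt{s_i}$ is small for every $i$. We prescribe the squared
distances from $\zb$ through the function
\begin{align}
  \label{eq:psi}
  \psi(\theta)=
  \begin{cases}
    2/e-\theta, & 0\le\theta\le1/e,\\
    (\rho-\sqrt\theta)^2, & 1/e\le\theta\le1 .
  \end{cases}
\end{align}
It is continuous and decreasing, and on $[0,1]$ it satisfies
\begin{align}
  \label{eq:psi-bounds}
  \sqrt{\psi(\theta)}+\sqrt\theta\le\rho
  \qquad\text{and}\qquad
  0.2<\rho-1\le\sqrt{\psi(\theta)}\le\sqrt{2/e}<0.9 .
\end{align}
For $\theta\le1/e$ the first inequality follows from
$\sqrt a+\sqrt b\le\sqrt{2(a+b)}$. Finding $\zb$ is an instance of \eqref{eq:JD}
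with negative offsets, and the next lemma bounds its dual.

\begin{lemma}
  \label{lem:center}
  Let $s>0$, $\gamma\ge0$ and $s_1,\ldots,s_m\in[0,s]$. Suppose that
  $\nbr{\cb_i-\cb_j}^2\le|s_i-s_j|+\gamma s$ for all $i,j$. Then the weighted
  points $(\cb_i,-s\,\psi(s_i/s))$ satisfy $D(\ub)\le\gamma s/2$ for every
  $\ub\in\Delta_m$.
\end{lemma}
\begin{proof}
  By scaling we may assume $s=1$. In $L^2[0,1]$ let $\chi_\theta$ be the
  indicator of $[0,\theta]$, so that
  $\nbr{\chi_\theta-\chi_{\theta'}}^2=|\theta-\theta'|$. Let
  $\zeta(x)=\min\{1,(ex)^{-1/2}\}$. Then
  \begin{align*}
    \nbr{\zeta}^2=\frac1e+\int_{1/e}^1\frac{dx}{ex}=\frac2e,
    \qquad
    \inner{\zeta}{\chi_\theta}=
    \begin{cases}
      \theta, & \theta\le1/e,\\
      \rho\sqrt\theta-1/e, & \theta\ge1/e .
    \end{cases}
  \end{align*}
  Since $\rho^2=4/e$, this gives $\nbr{\zeta-\chi_\theta}^2=\psi(\theta)$. Apply
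  \eqref{eq:identity} in $L^2[0,1]$ to the points $\chi_{s_i}$ with zero offsets:
  \begin{align*}
    \sum_iu_i\psi(s_i)=\sum_iu_i\nbr{\zeta-\chi_{s_i}}^2
    \ge\frac12\sum_{i,j}u_iu_j|s_i-s_j|
    \ge\frac12\sum_{i,j}u_iu_j\nbr{\cb_i-\cb_j}^2-\frac\gamma2 .
  \end{align*}
  By \eqref{eq:JD} this says that $D(\ub)\le\gamma/2$.
\end{proof}

\subsection{The Algorithm}

\begin{algorithm}[t]
  \caption{One-pass primal-dual MEB}
  \label{alg:meb}
  \DontPrintSemicolon
  \KwIn{A stream $\xb_1,\xb_2,\ldots$ and $\epsilon\in(0,1/2]$.}
  \KwOut{A ball containing the stream.}
  $\gamma\leftarrow\epsilon/3$, $h\leftarrow1$, $t\leftarrow1$,
  $(\cb_1,s_1)\leftarrow(\xb_1,0)$. Only the entries $h,\ldots,t$ are stored.\;
  \For{each further point $\xb$}{
    \If{$\nbr{\xb-\cb_t}^2>(1+\gamma)s_t$}{
      For the weighted points $(\cb_h,s_h),\ldots,(\cb_t,s_t),(\xb,0)$, find
      $\cb,\ub$ with $J(\cb)\le(1+\gamma^2/16)D(\ub)$.\label{ln:update}\;
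      $t\leftarrow t+1$, $(\cb_t,s_t)\leftarrow(\cb(\ub),D(\ub))$.\;
      \lWhile{$s_{h+1}\le s_t/100$}{$h\leftarrow h+1$}
    }
  }
  \lIf{$t=1$}{\Return $B(\xb_1,0)$}
  For the weighted points $(\cb_i,-s_t\psi(s_i/s_t))$, $h\le i\le t$, find
  $\zb,\ub$ with $J(\zb)\le D(\ub)+\gamma s_t/2$.\label{ln:output}\;
  \Return $B(\zb,(\rho+\epsilon)\sqrt{s_t})$.\;
\end{algorithm}

Algorithm~\ref{alg:meb} carries out this plan with approximate solutions, and it
forgets entries that have become small. Call a point a \emph{trigger} if it
creates an entry; this includes $\xb_1$. Every other point is \emph{absorbed},
and leaves the state unchanged. Let $T\subseteq S$ be the set of triggers, and
let $B_i=B(\cb_i,\sqrt{(1+\gamma)s_i})$.

\begin{lemma}[Invariants]
  \label{lem:inv}
  After each point has been processed, the following hold.
  \begin{enumerate}
  \item[(a)] $s_t\le R(T)^2$.
  \item[(b)] If $\xb$ created entry $i+1$, then
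    $s_{i+1}\ge\max\{(1+\gamma^2/8)s_i,\ \nbr{\xb-\cb_i}^2/5\}>0$.
  \item[(c)] $\nbr{\cb_j-\cb_i}^2\le(1+\gamma)s_j-s_i$ for $h\le i\le j\le t$.
  \item[(d)] Every point read so far lies in $B_1\cup\cdots\cup B_t$, and
    $B_i\subseteq B(\cb_j,2\sqrt{s_j})$ for $1\le i\le j\le t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Deferred to Appendix~\ref{app:inv}.
\end{proof}

\begin{theorem}[Upper bound]
  \label{thm:upper}
  The ball returned by Algorithm~\ref{alg:meb} contains $S$, and its radius is
  at most $(\rho+\epsilon)R(T)\le(\rho+\epsilon)R(S)$. The algorithm stores
  $O(d/\epsilon^2)$ words. An absorbed point takes $O(d)$ time. A trigger, or
  the computation of the output, takes
  $O(d\epsilon^{-3}\sqrt{\log(1/\epsilon)})$ time.
\end{theorem}
\begin{proof}
  If $t=1$ at the end, all points equal $\xb_1$. Assume $t>1$. The bound on the
  radius is (a). To prove containment, scale so that $s_t=1$. By (b) and (c) the
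  stored entries meet the hypothesis of Lemma~\ref{lem:center}, so
  $J(\zb)\le\gamma$ in line~\ref{ln:output}. With \eqref{eq:psi-bounds} this gives
  \begin{align*}
    \nbr{\zb-\cb_i}\le\sqrt{\psi(s_i)+\gamma}\le\sqrt{\psi(s_i)}+\tfrac52\gamma
    \qquad(h\le i\le t).
  \end{align*}
  For such $i$, every point of $B_i$ is therefore within distance
  \begin{align*}
    \sqrt{\psi(s_i)}+\tfrac52\gamma+(1+\tfrac\gamma2)\sqrt{s_i}
    \le\rho+3\gamma=\rho+\epsilon
  \end{align*}
  of $\zb$. If $h>1$, then $s_h\le1/100$, so by (d) each forgotten ball $B_i$
  with $i<h$ lies in $B(\cb_h,0.2)$. Its points are within distance
  $0.9+\frac52\gamma+0.2<\rho+\epsilon$ of $\zb$. By (d), the output contains $S$.

  Since $s_{h+1}>s_t/100$, part (b) shows that the list has $m=O(\gamma^{-2})$
  entries. In line~\ref{ln:update} apply Lemma~\ref{lem:solver} with
  $Q=2\max_i\nbr{\ab_i-\ab_1}$. The offsets are nonnegative, so
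  $J(\cb)\ge Q^2/16$ for every $\cb$. After $O(\gamma^{-1}\sqrt{\log m})$
  iterations the gap is at most $\gamma^2J(\cb)/32$, which implies the required
  inequality. In line~\ref{ln:output} we may take $Q=2\sqrt{s_t}$ by (c), and
  $O(\sqrt{\gamma^{-1}\log m})$ iterations suffice.
\end{proof}

\subsection{Words versus Bits}
\label{sec:bits}

Suppose that the coordinates are integers of at most $L$ bits. In
line~\ref{ln:update}, solve to half the permitted gap, and then round $\ub$
within the simplex so that its entries have $O(\log(1/\epsilon))$ binary digits.
All offsets are in $[0,J(\cb)]$ and all squared distances are at most $4J(\cb)$.
Hence $D$ changes by at most $5J(\cb)$ times the $\ell_1$ rounding error, and the
inequality in line~\ref{ln:update} still holds.

By \eqref{eq:identity} at $\cb=0$, the vector $(\cb_t,s_t+\nbr{\cb_t}^2)$ of a
new entry is the $\ub$-average of the corresponding vectors of its inputs. Each
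trigger therefore adds $O(\log(1/\epsilon))$ digits to an exact representation.
By (a) and (b) there are $O(\epsilon^{-2}(L+\log d))$ triggers. So the state has
$\mathrm{poly}(d,L,1/\epsilon)$ bits, whatever the length of the stream.

\section{A Matching Lower Bound}
\label{sec:lower}

We now show that the extremal configuration of Lemma~\ref{lem:center} can be
forced on every algorithm. The algorithm may use unlimited time and free random
bits, and it may know its position in the stream.

\begin{theorem}[Lower bound]
  \label{thm:lower}
  Let $0<\epsilon\le1/5$, $K=\lceil\epsilon^{-1/2}\rceil$, $N\ge1$ and
  $d\ge K+8\epsilon^{-2}\ln(6KN)$. Suppose that on every stream $S$ of $KN+1$
  points in $\RR^d$, a randomized one-pass algorithm outputs a number in
  $[R(S),(\rho-\epsilon)R(S)]$ with probability at least $2/3$. Then its state
  has at least $N/(13K^2)$ bits. This holds even if the coordinates are integers
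  of $O(\log(d/\epsilon))$ bits.
\end{theorem}

Taking $N$ as large as $n$ and $d$ allow gives the bound
$\Omega(\epsilon^{3/2}\min\{n,e^{\epsilon^2d/8}\})$ stated in the abstract.

\subsection{The Extremal Configuration}

For $0\le i\le K$ define radii and centers in $\RR^K$ by
\begin{align*}
  r_i=\exp\left(\frac{i-K}{2K}\right),\qquad
  \ob_i=\sum_{j=1}^i\sqrt{r_j^2-r_{j-1}^2}\;\eb_j ,
\end{align*}
where $\eb_1,\ldots,\eb_K$ is the standard basis. Thus $r_0=\rho/2$, $r_K=1$ and
$\nbr{\ob_K-\ob_i}^2=1-r_i^2$.

\begin{lemma}
  \label{lem:config}
  There are points $\pb_i\in B(\ob_i,r_i)$, $0\le i\le K$, such that
  \begin{align*}
    R(\{\pb_0,\ldots,\pb_K\})\ \ge\
    \rho_K:=\frac{e^{-1/2}}{1-\sqrt{K\tanh\frac1{4K}}}\ \ge\ \rho-\frac1{36K^2}.
  \end{align*}
\end{lemma}
\begin{proof}
  From $x-x^3/3\le\tanh x\le x$ we get
  $\frac12(1-\frac1{48K^2})\le\sqrt{K\tanh\frac1{4K}}\le\frac12$. Hence
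  \[
    \rho\ge\rho_K\ge\rho\Big/\Big(1+\frac1{48K^2}\Big)\ge\rho-\frac1{36K^2}>1 .
  \]

  Let $B(\zb,R)$ be the smallest ball containing all the balls $B(\ob_i,r_i)$,
  so that $\nbr{\zb-\ob_i}\le R-r_i$. We claim that $R\ge\rho_K$, and may assume
  $R\le\rho=2r_0$. Put $U_0=1$, $U_{K+1}=0$ and $U_j=R/(r_j+r_{j-1})$ for
  $1\le j\le K$. This sequence decreases, so $u_i=U_i-U_{i+1}$ defines a
  probability vector. Under it, coordinate $j$ of $\ob_i$ is nonzero with
  probability $U_j$. By \eqref{eq:identity},
  \begin{align*}
    \sum_{i=0}^Ku_i(R-r_i)^2\ge\sum_{i=0}^Ku_i\nbr{\zb-\ob_i}^2
    \ge\sum_{j=1}^K(r_j^2-r_{j-1}^2)\,U_j(1-U_j).
  \end{align*}
  Summation by parts shows that the left side equals
  \begin{align*}
    (R-r_0)^2+\sum_{j=1}^KU_j\left[(r_j^2-r_{j-1}^2)-2R(r_j-r_{j-1})\right].
  \end{align*}
  Rearranging,
  \begin{align}
    \label{eq:config}
    (R-r_0)^2\ge\sum_{j=1}^K\left[2R(r_j-r_{j-1})U_j-(r_j^2-r_{j-1}^2)U_j^2\right]
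    =R^2\sum_{j=1}^K\frac{r_j-r_{j-1}}{r_j+r_{j-1}} .
  \end{align}
  Each term of the last sum is $\tanh\frac1{4K}$. Taking square roots proves the
  claim.

  Since $r_i\le1<R$, the ball $B(\ob_i,r_i)$ meets the boundary of $B(\zb,R)$ in
  at most one point. Let $\pb_i$ be this point if it exists, and $\ob_i$
  otherwise. The center of the MEB of a compact set is a convex combination of
  points of the set on its boundary. Applying \eqref{eq:weak} to this
  combination gives $R(\{\pb_0,\ldots,\pb_K\})\ge R$.
\end{proof}

For the two radii $r_0=1/\sqrt2$ and $r_1=1$, inequality \eqref{eq:config} gives
$R\ge(1+\sqrt2)/2$, which is the constant of \citet{AS10}. Three radii already
give more, since $\rho_2>1.2099$.

\subsection{Hiding the Configuration in a Stream}

For $0\le i<K$ write
\begin{align*}
  \pb_i=\ob_i+\fb_i+\beta_i\vb_i ,
\end{align*}
where $\fb_i\in\mathrm{span}(\eb_1,\ldots,\eb_i)$, $\beta_i\ge0$, and $\vb_i$ is
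a unit vector in $\mathrm{span}(\eb_{i+1},\ldots,\eb_K)$. Then
$\nbr{\fb_i}^2+\beta_i^2\le r_i^2$.

Let $\Gb$ be a $d\times K$ matrix whose columns $\gb_1,\ldots,\gb_K$ form a
uniformly random orthonormal frame. Let $\Sigma_i$ be the unit sphere of the
orthogonal complement of $\gb_1,\ldots,\gb_i$. The stream consists of blocks
$0,\ldots,K-1$, followed by the single point $\Gb\pb_K$. Block $i$ consists of
the points
\begin{align*}
  \Gb(\ob_i+\fb_i)+\beta_i\yb_{i,l},\qquad l=1,\ldots,N .
\end{align*}
In a \emph{null} block the vectors $\yb_{i,l}$ are independent and uniform on
$\Sigma_i$. A \emph{planted} block is obtained from a null block by replacing
the vector at one uniformly random position with $\Gb\vb_i\in\Sigma_i$, so that
it contains $\Gb\pb_i$. The blocks are independent given $\Gb$. Note that a null
block $i$ depends on the frame only through $\gb_1,\ldots,\gb_i$.

Let $H_i$ be the distribution in which the blocks before block $i$ are null and
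the others are planted. Thus all blocks are planted in $H_0$, and none in $H_K$.

\begin{lemma}
  \label{lem:radii}
  Under $H_0$, always $R(S)\ge\rho-\epsilon/36$. Under $H_K$,
  $R(S)\le1+\epsilon/4$ with probability at least $5/6$.
\end{lemma}
\begin{proof}
  Under $H_0$ the stream contains an isometric copy of $\pb_0,\ldots,\pb_K$, and
  Lemma~\ref{lem:config} applies.

  Under $H_K$ we use the center $\Gb\ob_K$. The last point is within distance
  $1$ of it. For $i<K$ write $\Gb(\ob_i-\ob_K)=\sqrt{1-r_i^2}\,\wb_i$, where
  $\wb_i\in\Sigma_i$. The vector $\Gb\fb_i$ is orthogonal to $\Sigma_i$. So the
  squared distance of point $l$ of block $i$ from the center is
  \begin{align*}
    \nbr{\fb_i}^2+\beta_i^2+(1-r_i^2)
    +2\beta_i\sqrt{1-r_i^2}\inner{\yb_{i,l}}{\wb_i}
    \le1+\max\{0,\inner{\yb_{i,l}}{\wb_i}\},
  \end{align*}
  where we used $2r_i\sqrt{1-r_i^2}\le1$. On the unit sphere of $\RR^{d'}$, the
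  cap $\{\yb:\inner{\yb}{\wb}\ge\delta\}$ has measure at most
  $e^{-d'\delta^2/2}$ for a unit vector $\wb$ and $0\le\delta<1$
  \citep[Lemma~2.2]{Ball97}. Hence all $KN$ inner products are at most
  $\epsilon/2$, except with probability $KNe^{-(d-K)\epsilon^2/8}\le1/6$.
\end{proof}

\begin{lemma}
  \label{lem:hybrid}
  If the state of an algorithm has at most $b$ bits, then the total variation
  distance between its outputs under $H_i$ and $H_{i+1}$ is at most
  $\sqrt{b\ln2/(2N)}$.
\end{lemma}
\begin{proof}
  The two distributions differ only in block $i$. Condition on the random bits
  of the algorithm, on $\gb_1,\ldots,\gb_i$, and on the blocks before block $i$.
  These blocks are null in both distributions, so $\gb_{i+1},\ldots,\gb_K$ is
  still a uniform frame in the complement of $\gb_1,\ldots,\gb_i$. In particular
  $\wb=\Gb\vb_i$ is uniform on $\Sigma_i$.

  It follows that in both distributions the vectors
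  $Y=(\yb_{i,1},\ldots,\yb_{i,N})$ used in block $i$ are independent and uniform
  on $\Sigma_i$. The state $M$ after the block is the same function of $Y$ in
  both. Under $H_{i+1}$ the vector $\wb$ is independent of $Y$. Under $H_i$ we
  have $\wb=\yb_{i,l^*}$ for a uniform index $l^*$ that is independent of $Y$.

  In both cases the frame is conditionally independent of $M$ given $\wb$, and
  the rest of the stream is generated from the frame by the same rule. So it
  suffices to compare the two laws of $(M,\wb)$. They have the same marginals,
  and under $H_{i+1}$ the law is the product of these marginals. Their
  Kullback--Leibler divergence is therefore the mutual information under $H_i$:
  \begin{align*}
    I(M;\wb)\le I(M;\wb,l^*)=\frac1N\sum_{l=1}^NI(M;\yb_{i,l})
    \le\frac{I(M;Y)}N\le\frac{b\ln2}N .
  \end{align*}
  The equality holds because $l^*$ is independent of $(M,Y)$, and the next
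  inequality holds because the $\yb_{i,l}$ are independent. This is the usual
  information argument for the indexing problem. Pinsker's inequality
  \citep[see][]{CT06} completes the proof.
\end{proof}

The order of the hybrids matters. A planted block is correlated with the hidden
directions of later blocks, so we always alter the first block that is planted.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Round each coordinate to a multiple of $\epsilon/(10\sqrt d)$ before giving
  the point to the algorithm. This changes $R(S)$ by at most $\epsilon/10$. In
  units of the grid, the coordinates are integers of $O(\log(d/\epsilon))$ bits.
  Rounding needs no memory, so Lemma~\ref{lem:hybrid} still applies.

  Consider the event that the output exceeds $\rho-\epsilon/2$. Under $H_0$ it
  has probability at least $2/3$, because
  $\rho-\epsilon/36-\epsilon/10>\rho-\epsilon/2$. Under $H_K$ it has probability
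  at most $1/3+1/6$, because
  $(\rho-\epsilon)(1+\epsilon/4+\epsilon/10)<\rho-\epsilon/2$. Summing
  Lemma~\ref{lem:hybrid} over $i$ gives $K\sqrt{b\ln2/(2N)}\ge1/6$, and hence
  $b\ge N/(13K^2)$.
\end{proof}

\section{Applications to Clustering}
\label{sec:app}

In Euclidean $k$-center with $q$ outliers, we seek the least radius $R^*$ such
that $k$ balls of radius $R^*$ cover all but at most $q$ points of the stream,
counted with multiplicity. The centers may lie anywhere in $\RR^d$. We assume
that bounds $0<R_{\min}\le R^*\le R_{\max}$ are given. For integer coordinates of
$L$ bits one can take $R_{\min}=1/2$ and $R_{\max}=2^L\sqrt d$, unless there are
at most $k+q$ distinct points, in which case they can all be stored.

\begin{theorem}
  \label{thm:kcenter}
  Let $k\ge1$, $q\ge0$ and $0<\epsilon\le1/5$. There is a deterministic one-pass
  algorithm for $k$-center with $q$ outliers that has ratio $\rho+2\epsilon$ and
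  stores
  \[
    d\,(k+q+1)^{O(k\epsilon^{-2}\log(1/\epsilon))}\log(2R_{\max}/R_{\min})
  \]
  words. For ratio $\rho-\epsilon$, the space bound of Theorem~\ref{thm:lower}
  holds on streams of $KN+k+q$ points.
\end{theorem}

For fixed $k$ and $\epsilon$, the space is linear in $d$ and polynomial in $q$.
The proof uses the fact that the radius in Theorem~\ref{thm:upper} depends only
on the triggers. There are few triggers, so we can try every way of assigning
them to clusters, as \citet{BHI02} do for offline coresets.

\begin{proof}
  Run the following procedure in parallel for every
  $\lambda=2^jR_{\min}\le R_{\max}$, $j\ge0$. A \emph{branch} consists of $k$
  copies of Algorithm~\ref{alg:meb}, the first point given to each copy, and an
  outlier counter. We begin with one branch, in which no copy has received a
  point.

  When $\xb$ arrives, a branch is left unchanged if one of its started copies
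  would absorb $\xb$, or if $\xb$ is within $\epsilon\lambda$ of the first point
  of a copy. Otherwise the branch is replaced by $k+1$ children. Child
  $j\in\{1,\ldots,k\}$ gives $\xb$ to copy $j$, and child $0$ increments the
  counter. A child is deleted if its counter exceeds $q$ or if one of its copies
  has $s_t>4\lambda^2$. At the end, each branch takes the balls returned by its
  started copies and enlarges their radii by $\epsilon\lambda$. Over all
  $\lambda$, we output the branch whose largest radius is least.

  A point that a copy would absorb can be regarded as part of the stream of that
  copy. So by Theorem~\ref{thm:upper} every surviving branch covers all but at
  most $q$ points. Now take $\lambda\le R^*\le2\lambda$ and fix an optimal
  solution. Follow the branch that always chooses an optimal ball containing
  $\xb$, and chooses child $0$ if there is none. The triggers of its $j$-th copy
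  lie in the $j$-th optimal ball, so $s_t\le(R^*)^2$ by Lemma~\ref{lem:inv}(a).
  This branch survives, and its radii are at most
  $(\rho+\epsilon)R^*+\epsilon\lambda\le(\rho+2\epsilon)R^*$.

  Every point given to a copy is a trigger, and
  $s_2\ge\epsilon^2\lambda^2/5$ by Lemma~\ref{lem:inv}(b). The same lemma then
  shows that a copy in a surviving branch receives at most
  $W=O(\epsilon^{-2}\log(1/\epsilon))$ points. A branch is identified by its
  sequence of choices, which has at most $kW$ nonzero letters and at most $q$
  zeros. Recording the nonzero letters and the lengths of the runs of zeros shows
  that there are at most $((k+1)(q+1))^{kW+1}$ branches. Each takes
  $O(kd/\epsilon^2)$ words.

  For the lower bound, append to the stream $S$ of Section~\ref{sec:lower} a
  fixed set of $k+q-1$ points, at distance at least $100$ from the origin and
  from one another. Since $S\subseteq B(0,3)$, this gives $k+q$ groups, and a
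  ball of radius at most $3$ meets only one of them. Each group needs a ball or
  an outlier, so each gets exactly one of the $k+q$ that are available. As $S$
  has more than one point, it must get a ball. Hence $R^*=R(S)$, and the proof
  of Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:concl}

The approximation threshold of the MEB problem, in one pass and polynomial
space, is $2/\sqrt e$. The same is true of $k$-center for every fixed $k$, with
or without outliers. Both bounds come from the dual objective in \eqref{eq:JD}.
The function $\zeta$ bounds it for every configuration that the algorithm can
produce, and the weights $U_j$, a discrete form of $\zeta$, show that this bound
is tight.

Three questions remain. First, our lower bound uses the fact that the algorithm
must commit to a radius. If it only has to output a center whose true covering
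radius is small, a lower ratio may be possible. Second, we do not know whether
$\epsilon^{-2}$ stored vectors are needed in Theorem~\ref{thm:upper}, or whether
the space in Theorem~\ref{thm:kcenter} can be made polynomial in $k$. Third, the
thresholds for two or more passes are open. A second pass defeats our
construction, because by then the whole frame has been revealed.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:solver}}
\label{app:solver}

The argument follows \citet{Nesterov05} and \citet{SVZ09}. Let
$\Lambda(\cb,\ub)$ denote the left side of \eqref{eq:identity}. Let
$\phi(\ub)=\ln m+\sum_iu_i\ln u_i\in[0,\ln m]$, and define
\[
  J_\mu(\cb)=\max_{\vb\in\Delta_m}\{\Lambda(\cb,\vb)-\mu\phi(\vb)\}.
\]
The maximizer $\ub_\mu(\cb)$ has entries proportional to
$\exp((\nbr{\cb-\ab_i}^2+\sigma_i)/\mu)$, so it takes $O(md)$ time to compute.
For all $\vb,\vb'\in\Delta_m$,
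\begin{align}
  \label{eq:two}
  \Lambda(\cb,\vb)-\mu\phi(\vb)\le J_\mu(\cb)-\frac\mu2\nbr{\vb-\ub_\mu(\cb)}_1^2,
  \qquad
  \nbr{\cb(\vb)-\cb(\vb')}\le\frac Q2\nbr{\vb-\vb'}_1 .
\end{align}
The first is Pinsker's inequality. The second holds because $\vb$ is turned into
$\vb'$ by moving mass $\frac12\nbr{\vb-\vb'}_1$ over distances of at most $Q$.

Put $\mu_l=3Q^2/((l+1)(l+2))$. We maintain the excessive gap condition
$J_{\mu_l}(\cb)\le D(\ub)$ for the pair $(\cb,\ub)$ of iteration $l$. Since
$J\le J_\mu+\mu\ln m$, this proves the lemma.

For $l=1$, let $\ub_0$ be uniform, $\cb=\cb(\ub_0)$ and $\ub=\ub_{\mu_1}(\cb)$.
We have $\mu_1=Q^2/2$ and $\phi(\ub)\ge\frac12\nbr{\ub-\ub_0}_1^2$. By
\eqref{eq:identity} and \eqref{eq:two},
\[
  J_{\mu_1}(\cb)=D(\ub)+\nbr{\cb(\ub)-\cb(\ub_0)}^2-\mu_1\phi(\ub)\le D(\ub).
\]

Given the pair of iteration $l$, let $\tau=2/(l+3)$. Then
$\mu_{l+1}=(1-\tau)\mu_l\ge\tau^2Q^2/2$. Set
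\begin{gather*}
  \vb=\ub_{\mu_l}(\cb),\qquad
  \wb=(1-\tau)\ub+\tau\vb,\qquad
  \cb^+=(1-\tau)\cb+\tau\cb(\wb),\\
  \vb^+=\ub_{\mu_{l+1}}(\cb^+),\qquad
  \ub^+=(1-\tau)\ub+\tau\vb^+ .
\end{gather*}
By the induction hypothesis and \eqref{eq:identity},
$J_{\mu_l}(\cb)\le D(\ub)\le\Lambda(\cb(\wb),\ub)$. The function $\Lambda$ is
convex in its first argument and linear in its second, so \eqref{eq:two} gives
\begin{align*}
  J_{\mu_{l+1}}(\cb^+)
  &\le(1-\tau)\left[\Lambda(\cb,\vb^+)-\mu_l\phi(\vb^+)\right]
    +\tau\Lambda(\cb(\wb),\vb^+)\\
  &\le\Lambda(\cb(\wb),\ub^+)-\frac{\mu_{l+1}}2\nbr{\vb^+-\vb}_1^2\\
  &=D(\ub^+)+\tau^2\nbr{\cb(\vb^+)-\cb(\vb)}^2
    -\frac{\mu_{l+1}}2\nbr{\vb^+-\vb}_1^2\ \le\ D(\ub^+).
\end{align*}
Thus $(\cb^+,\ub^+)$ is a valid pair for iteration $l+1$. \qed

\section{Proof of Lemma~\ref{lem:inv}}
\label{app:inv}

Recall that $\gamma\le1/6$.

\paragraph{(a)} By \eqref{eq:identity} and induction, each function
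$\yb\mapsto\nbr{\yb-\cb_i}^2+s_i$ is a convex combination of the functions
$\yb\mapsto\nbr{\yb-\xb}^2$ with $\xb\in T$. Evaluating it at the center of the
MEB of $T$ gives $s_i\le R(T)^2$.

\paragraph{(b)} Let $\omega=\nbr{\xb-\cb_i}^2>(1+\gamma)s_i$. Put weight
$\tau=(\omega-s_i)/(2\omega)$ on $(\xb,0)$ and weight $1-\tau$ on $(\cb_i,s_i)$.
The dual value of this vector is
\[
  (1-\tau)s_i+\tau(1-\tau)\omega=\frac{(\omega+s_i)^2}{4\omega}.
\]
This is at least $\omega/4$. It increases with $\omega$ for $\omega\ge s_i$, so
it is also at least $(1+\frac{\gamma^2}{4(1+\gamma)})s_i\ge(1+\gamma^2/5)s_i$.
By \eqref{eq:weak} and line~\ref{ln:update}, it is at most
$J(\cb)\le(1+\gamma^2/16)s_{i+1}$. The claim follows, because
$4(1+\gamma^2/16)\le5$ and $(1+\gamma^2/8)(1+\gamma^2/16)\le1+\gamma^2/5$.

\paragraph{(c)} The case $i=j$ is trivial. For $i<j$, consider the execution of
line~\ref{ln:update} that creates entry $j$. By \eqref{eq:weak},
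$\nbr{\cb-\cb_j}\le\frac\gamma4\sqrt{s_j}$. The offsets are nonnegative, so
$\sqrt J$ is $1$-Lipschitz, and
\begin{align}
  \label{eq:cover}
  J(\cb_j)\le\left(\sqrt{1+\gamma^2/16}+\gamma/4\right)^2s_j\le(1+\gamma)s_j .
\end{align}
An entry $i<j$ that is still stored was stored at that time. Hence
$\nbr{\cb_j-\cb_i}^2+s_i\le J(\cb_j)$, which gives (c).

\paragraph{(d)} An absorbed point lies in the newest ball by definition. The
trigger that creates entry $j$ lies in $B_j$, by \eqref{eq:cover} if $j>1$ and
trivially if $j=1$.

We prove the second statement by induction on $j$. It is clear for $j=1$. Let
$h'<j$ be the oldest entry that was stored when entry $j$ was created. For
$h'\le i\le j$, inequality \eqref{eq:cover} and the Cauchy--Schwarz inequality
bound the distance from $\cb_j$ to any point of $B_i$ by
\[
  \sqrt{(1+\gamma)s_j-s_i}+\sqrt{1+\gamma}\,\sqrt{s_i}
  \le\sqrt{(2+\gamma)(1+\gamma)s_j}\le2\sqrt{s_j}.
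\]
If $i<h'$, then $h'>1$, and so $s_{h'}\le s_j/100$. By the induction hypothesis
the distance is at most
\[
  \nbr{\cb_j-\cb_{h'}}+2\sqrt{s_{h'}}
  \le\left(\sqrt{1+\gamma}+0.2\right)\sqrt{s_j}\le2\sqrt{s_j}.
\]
This completes the induction. \qed

\end{document}
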